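\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cp}{\mathbin{\square}}

\begin{document}

\title{On graphs which look like a lattice up to radius two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$, and let $G$ be a connected graph in which every ball of radius 2 is isomorphic to a ball of radius 2 in the lattice $\LL^d$. We prove that either $G$ is a quotient of $\LL^d$, or every ball of radius $r$ in $G$ has $O_d(r^{d-2})$ vertices. The exponent is best possible for every $d$. Benjamini and Ellis showed that the first alternative holds if all balls of radius 3 are lattice balls, and asked for a structure theorem at radius 2. Our result shows that their hypothesis at every vertex can be replaced by radius 2, together with one lattice ball of radius $R(d)$. We also give a product decomposition of a cover of $G$ when $G$ is finite, and we use Fano planes to construct uncountably many graphs which agree with $\LL^3$ up to radius 2 but are not covered by it.
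\end{abstract}

\section{Introduction}

A recurring question in graph theory is how far the small balls of a graph determine its global shape. For some local patterns they say very little: the graphs which look locally like a regular tree are all the regular graphs of large girth. For others they leave almost no freedom. The integer lattice is of the second kind once the balls have radius 3. This paper is about what happens at radius 2.

We write $\LL^d$ for the graph on $\Z^d$ in which two points are adjacent if they differ by one of the vectors $\pm e_1,\ldots,\pm e_d$. For a vertex $v$ of a graph, $B_r(v)$ and $S_r(v)$ are the sets of vertices at distance at most $r$ and exactly $r$ from $v$.

\begin{definition}[\cite{be}]
A graph $G$ is {\em $r$-locally $\LL^d$} if, for every vertex $v$, the subgraph induced on $B_r(v)$ and rooted at $v$ is isomorphic to the corresponding rooted subgraph of $\LL^d$. It is {\em weakly $r$-locally $\LL^d$} if this holds after the edges inside $S_r(v)$ are deleted.
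\end{definition}

Our starting point is the following theorem. (Covering maps are defined in section 2.)

\begin{theorem}[Benjamini, Ellis \cite{be}]
\label{thm:be}
Let $G$ be a connected graph. If $d\geq 3$ and $G$ is weakly $3$-locally $\LL^d$, or if $d=2$ and $G$ is weakly $2$-locally $\LL^2$, then $\LL^d$ is a normal cover of $G$.
\end{theorem}

For finite graphs, the case $d=2$ goes back to Thomassen \cite{thomassen} and to M\'arquez, de Mier, Noy and Revuelta \cite{mmnr}. De la Salle and Tessera \cite{dst} proved analogues for many other Cayley graphs, assuming that a large ball around every vertex is correct. For $d\geq 3$, Benjamini and Ellis showed that radius 2 does not suffice in Theorem \ref{thm:be}, using a Cayley graph on 112 vertices and its products with cycles. They knew of no essentially different example, and they asked for a structure theorem for the graphs which are 2-locally, or weakly 2-locally, $\LL^d$.

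The strongest results we know of which apply to these graphs come from discrete curvature. A graph which is weakly 2-locally $\LL^d$ has non-negative Ollivier and Lin--Lu--Yau curvature. So a recent theorem of Zhao \cite{zhao}, which extends one of Bai, Cheng and Hua \cite{bch}, gives $|S_r(v)|=O_d(r^{d-1})$. This is the order of growth of $\LL^d$ itself. Our main result is that a graph which is not covered by the lattice falls short of this by two dimensions, at every vertex and at every scale.

\begin{theorem}
\label{thm:main}
For each integer $d\geq 3$ there is a constant $C_d$ with the following property. Let $G$ be a connected graph, finite or infinite, which is weakly $2$-locally $\LL^d$. If
$$|S_r(v)|>C_d\,r^{d-3}$$
for some vertex $v$ and some integer $r\geq 1$, then $\LL^d$ is a normal cover of $G$.
\end{theorem}

Thus the conclusion of Theorem \ref{thm:be} needs information beyond radius 2 around only one vertex, and a vertex count is enough.

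\begin{corollary}
\label{cor:one}
For each $d\geq 3$ there is an integer $R=R(d)$ such that the following hold for every connected graph $G$ which is weakly $2$-locally $\LL^d$.
\begin{itemize}
\item[(i)] If one ball of radius $R$ in $G$ has as many vertices as a ball of radius $R$ in $\LL^d$, then $\LL^d$ is a normal cover of $G$.
\item[(ii)] If $G$ is finite and $|V(G)|>1+C_d\diam(G)^{d-2}$, then $G\cong\LL^d/\Gamma$ for a crystallographic group $\Gamma\leq\Aut(\LL^d)$ acting freely on $\LL^d$.
\end{itemize}
\end{corollary}

A new family of examples shows that the exponent in Theorem \ref{thm:main} is best possible, and that the exceptional graphs are plentiful.

\begin{theorem}
\label{thm:examples}
For each $d\geq 3$ there is a connected graph which is $2$-locally $\LL^d$, is not covered by $\LL^d$, and has $|S_r(v)|\geq\binom{r+d-3}{d-3}$ for all $v$ and $r$. Up to isomorphism, there are continuum many connected graphs which are $2$-locally $\LL^3$ and not covered by $\LL^3$, and for each $n\geq 7$ at least $(2^n-1)/(2n)$ of them have $7n$ vertices.
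\end{theorem}

\begin{remark}
When $d=3$, Theorem \ref{thm:main} says that an exceptional graph has spheres of bounded size. So it has bandwidth at most $2C_3$, and there are at most exponentially many such graphs of each order. By Theorem \ref{thm:examples}, the number of order $7n$ is $\exp(\Theta(n))$. In contrast, only $\exp(\Theta(n^{3/4}))$ graphs of that order are 3-locally $\LL^3$ \cite{be2}.
\end{remark}

For finite graphs, our tools also describe the exceptional case. We write $\cp$ for the Cartesian product.

\begin{theorem}
\label{thm:finite}
Let $G$ be a finite, connected graph which is weakly $2$-locally $\LL^d$ and is not covered by $\LL^d$. Then $G$ has a normal cover $\LL^{d-m}\cp H$, where $3\leq m\leq d$ and $H$ is weakly $2$-locally $\LL^m$. Moreover, for some $k\leq m/2$ there is a surjection from $H$ to $\LL^k$ which changes distances by at most an additive constant (depending on $G$).
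\end{theorem}

This is modelled on the structure theorem of Cheeger and Gromoll \cite{cg} for compact manifolds of non-negative Ricci curvature. The closest result we know of for graphs is due to Hehl and M\"unch \cite{hm}, who give a sharp bound on the first Betti number of a finite graph of non-negative Ollivier curvature and characterise equality.

The proof of Theorem \ref{thm:main} has two halves. We first show that a sequence of graphs with large spheres has a local limit which is a quotient of $\LL^d$ with at most one independent period. We then show that such a quotient is never a limit of graphs which are not covered by $\LL^d$. To do this we develop the lattice into the graph until an obstruction appears. Obstructions turn out to propagate, and following them produces two independent periods. In both halves we pass to a limit with as much structure as possible, in the manner of Federer's dimension reduction \cite{federer}.

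Section 2 sets up our tools. Section 3 contains the proofs of Theorems \ref{thm:main} and \ref{thm:examples}, and section 4 those of Corollary \ref{cor:one} and Theorem \ref{thm:finite}. Section 5 discusses what remains open. Apart from standard covering space theory, the only earlier result we use is the case $d=2$ of Theorem \ref{thm:be}.

\section{Definitions, background and tools}

\subsubsection*{Basic notation and terminology}

Graphs are simple, and $N(v)$ is the set of neighbours of $v$. An {\em arc} $uv$ is an ordered pair of adjacent vertices; we call it an arc {\em at} $u$. For $x\in\Z^d$, $|x|$ is the $\ell^1$ norm. A {\em direction} is one of the vectors $\pm e_i$. All constants may depend on $d$.

Let $\G_d$ be the class of connected graphs which are weakly 2-locally $\LL^d$. The following restates the definition (compare \cite[Observation 1]{be}).

\begin{fact}
\label{fact:local}
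A connected graph lies in $\G_d$ if and only if it is triangle-free and $2d$-regular, and each set $N(u)$ splits into $d$ pairs in such a way that paired vertices have no common neighbour besides $u$, while any other two vertices of $N(u)$ have exactly one. Paired vertices are called {\em opposite across $u$}. A graph in $\G_d$ is 2-locally $\LL^d$ if and only if it has no 5-cycle.
\end{fact}

In particular, no two vertices have three common neighbours. A walk $(u_i)$ is {\em straight} if $u_{i-1}$ and $u_{i+1}$ are opposite across $u_i$ for each $i$. For the rest of this section, $G\in\G_d$.

\subsubsection*{Transport and parallel classes}

For each arc $uv$, define $\tau_{uv}:N(u)\to N(v)$ by
$$\tau_{uv}(w)=\begin{cases}
\text{the vertex opposite $u$ across $v$} & \text{if } w=v,\\
u & \text{if $w$ is opposite $v$ across $u$},\\
\text{the common neighbour of $v$ and $w$ other than $u$} & \text{otherwise.}
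\end{cases}$$
In $\LL^d$ this is translation by $v-u$. Checking the three cases gives
\begin{equation}
\label{eq:tau}
\tau_{vu}=\tau_{uv}^{-1},\qquad \tau_{uv}(w)=\tau_{uw}(v).
\end{equation}
If $x=\tau_{uv}(w)$, we call $vx$ the {\em transport} of $uw$ along $uv$. By (\ref{eq:tau}), $wx$ is then the transport of $uv$ along $uw$, and $xv$ is the transport of $wu$ along $wx$.

A walk $u_0\ldots u_n$ can be transported along an arc $u_0v_0$, by setting $v_{i+1}=\tau_{u_iu_{i+1}}(v_i)$. Then $v_iv_{i+1}$ is the transport of $u_iu_{i+1}$ along $u_iv_i$. This is a bijection from the walks starting at $u_0$ to those starting at $v_0$. As $v_0$ runs through $N(u_0)$, each $v_i$ runs through $N(u_i)$.

Two arcs are {\em parallel} if one is obtained from the other by a sequence of transports. This is an equivalence relation, and we call its classes the {\em classes} of $G$. A class $E$ has the same number $w(E)$ of arcs at every vertex, called its {\em weight}. So there are at most $2d$ classes. Reversing the arcs of $E$ gives a class $\overline E$, and we say that $E$ is {\em oriented} if $E\neq\overline E$. If $uv\in E$ and $w$ is opposite $v$ across $u$, then $uw\in\overline E$. Hence $w(E)=w(\overline E)$, and unoriented classes have even weight. If the oriented classes are $E_1,\overline E_1,\ldots,E_k,\overline E_k$, then
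\begin{equation}
\label{eq:weights}
d-k=\sum_{i=1}^k\bigl(w(E_i)-1\bigr)+\frac12\sum_{E=\overline E}w(E).
\end{equation}

\subsubsection*{Covers and limits}

A {\em covering map} is a graph homomorphism $\pi$ which maps each $N(v)$ bijectively onto $N(\pi(v))$. It is {\em normal} if the automorphisms $\gamma$ with $\pi\circ\gamma=\pi$ act transitively on each fibre. We call $G$ {\em flat} if $\LL^d$ covers it. A {\em period} of a map $\pi$ defined on $\Z^d$ is a vector $\lambda$ with $\pi(x+\lambda)=\pi(x)$ for all $x$.

We regard $G$ as a 2-complex by filling in all its 4-cycles, and use the term `simply connected' in this sense. The 1-skeleton $\tilde G$ of the universal cover lies in $\G_d$ and is a normal cover of $G$. A covering map between two graphs in $\G_d$ takes the $2d(d-1)$ four-cycles through a vertex bijectively to those through its image. So it commutes with transport and is a covering of 2-complexes. Since $\LL^d$ is simply connected, every covering map from $\LL^d$ to $G$ is normal. Also, the preimage of a class is a union of classes, so $\tilde G$ has at least as many classes as $G$.

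Opposite sides of a 4-cycle are parallel. Therefore, if $G$ is simply connected, there is a {\em height map} $h:V(G)\to\Z^k$ which increases by $e_i$ along each arc of $E_i$ and is constant along the arcs of unoriented classes.

\begin{lemma}
\label{lem:split}
If $G$ is simply connected and has exactly $2j$ classes of weight $1$, then $G\cong\LL^j\cp H$, where $H\in\G_{d-j}$ is simply connected and the classes of $H$ correspond to the other classes of $G$.
\end{lemma}
\begin{proof}
Suppose $w(E_1)=1$, and let $\phi(u)$ be the end of the arc of $E_1$ at $u$. For any arc $uv$ we have $\phi(v)=\tau_{uv}(\phi(u))$, which is adjacent to $\phi(u)$. So $\phi$ is an automorphism, with inverse given by $\overline E_1$. It raises the first coordinate $h_1$ of $h$ by one, and the edges $u\phi(u)$ are the only ones on which $h_1$ changes. Hence $G\cong\LL^1\cp H$, where $H$ is induced on $\{h_1=0\}$. The factor $H$ is connected and simply connected, and it lies in $\G_{d-1}$ by Fact \ref{fact:local}. Now repeat.
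\end{proof}

Rooted graphs $(G_n,v_n)$ {\em converge} to $(G,v)$ if, for each $r$, their rooted balls of radius $r$ are eventually isomorphic to that of $(G,v)$. Every sequence of rooted graphs from $\G_d$ has a subsequence converging to a rooted graph from $\G_d$. By a {\em limit} of $(G_n)$ we mean the limit of any subsequence, with any choice of roots. A limit of limits is again a limit. By passing to a further subsequence, we may also make colourings of arcs and suitably normalised Lipschitz maps converge.

\begin{definition}
A vertex $v$ is {\em $L$-tight} if any two parallel arcs at $v$ are related by at most $L$ transports.
\end{definition}

\begin{fact}
\label{fact:limit}
Suppose $(G,v_n)$ converges to $(G',v)$. Colour the arcs of $G$ by their classes, and pass to a limiting colouring of $G'$. Each colour is then a non-empty union of classes of $G'$. If every $v_n$ is $L$-tight, the colours are exactly the classes of $G'$. If $v_n$ fails to be $n$-tight for each $n$, then two arcs at $v$ have the same colour without being parallel, so $G'$ has more classes than $G$.
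\end{fact}

\subsubsection*{Descending arcs}

Let $f:V(G)\to\Z$ be 1-Lipschitz. An arc $vu$ {\em descends} if $f(u)=f(v)-1$, and its reverse then {\em ascends}. Write $D_f(v)$ for the set of such $u$. If $u\in D_f(v)$ and $w\in D_f(u)$, then $\tau_{uv}(w)$ is adjacent to both $v$ and $w$, so it lies in $D_f(v)$. That is,
\begin{equation}
\label{eq:mono}
\tau_{uv}(D_f(u))\subset D_f(v)\qquad\text{whenever } u\in D_f(v).
\end{equation}
This is a combinatorial form of the Laplacian comparison of M\"unch and Wojciechowski \cite{mw}. Applied to $-f$, it shows that transporting an ascending walk $(u_i)$ along a descending arc gives an ascending walk $(v_i)$, with every arc $u_iv_i$ descending.

\begin{lemma}
\label{lem:taut}
For each $L$ there is a constant $\kappa(L)$ with the following property. On any descending path, there are at most $\kappa(L)$ arcs $vu$ such that $v$ is $L$-tight and some arc at $v$ parallel to $vu$ does not descend.
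\end{lemma}
\begin{proof}
Let the path have length $n$. Transport it $s$ times in succession, in all $(2d)^s$ ways. The ends move by at most $s$, so $f$ drops by at least $n-2s$ along each resulting walk, and at most $2s$ of its arcs fail to descend. Every arc obtained from the $i$th arc of the path by $s$ transports is the $i$th arc of one of these walks. So we may take $\kappa(L)=\sum_{s\leq L}2s(2d)^s$.
\end{proof}

\begin{lemma}
\label{lem:tight}
Let $G$ be simply connected, with height map $h:V(G)\to\Z^k$, and let $W$ be its set of $L$-tight vertices.
\begin{itemize}
\item[(i)] The map $h$ is finite-to-one on $W$.
\item[(ii)] If there is a Lipschitz map $\psi:\Z^m\to W$ with fibres of bounded size, then $k\geq m$.
\end{itemize}
\end{lemma}
\begin{proof}
We first prove the following, for an arbitrary graph in $\G_d$.

\begin{claim}
\label{claim:path}
Any infinite set of $L$-tight vertices contains two which are joined by a path that, for some class $E$, has an arc in $E$ and none in $\overline E$.
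\end{claim}
\begin{proof}[Proof of Claim \ref{claim:path}]
Fix a vertex $o$. Choose distinct vertices $z_n$ in the set so that $f_n=\dist(z_n,\cdot)-\dist(z_n,o)$ converges pointwise, to $f$ say. Let $I$ be the set of vertices reached from $o$ by $f$-descending walks, and choose $y\in I$ with $|D_f(y)|$ minimal. Take $n$ so large that $D_{f_n}(y)=D_f(y)$. We assert that each vertex $v$ on a geodesic from $y$ to $z_n$ satisfies
$$v\in I,\qquad |D_f(v)|=|D_f(y)|,\qquad D_{f_n}(v)\subset D_f(v).$$
Suppose this holds for $v$, and let $u\in D_{f_n}(v)$ be the next vertex. Then $u\in I$. By (\ref{eq:mono}) and minimality, $\tau_{uv}(D_f(u))=D_f(v)$. By (\ref{eq:mono}) for $f_n$, this set contains $\tau_{uv}(D_{f_n}(u))$. So the assertion holds for $u$.

Thus there is an $f$-descending walk from $o$ to $z_n$. It is $f_{n'}$-descending for all large $n'$, so $z_n$ lies on a geodesic from $o$ to $z_{n'}$. Passing to a subsequence, we may assume that all the $z_n$ lie on one geodesic ray from $o$.

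Now apply Lemma \ref{lem:taut} to $\dist(o,\cdot)$ and the reversed initial segments of the ray. We obtain $n<n'$ and a class $E$ such that the arcs of the ray leading from $z_n$ and from $z_{n'}$ towards $o$ lie in $E$, and all arcs of $E$ at $z_n$ descend. By (\ref{eq:mono}), all arcs of $E$ at later vertices of the ray descend too. So the segment from $z_{n'}$ to $z_n$ starts with an arc of $E$ and has no arc in $\overline E$.
\end{proof}

The ends of such a path have different heights, which proves (i).

For (ii), suppose $k<m$. On a cube of side $\rho$, the map $h\circ\psi$ takes $O(\rho^k)$ values. So there are powers of two $\rho_1<\rho_2<\cdots$ such that, in every cube of side $\rho_j$, the proportion of points whose value is taken fewer than $j$ times in that cube is less than $2^{-j}$. Subdividing a cube of side $\rho_n$ and taking a union bound, we find a point $x_n$ whose value is taken at least $j$ times within distance $m\rho_j$ of $x_n$, for every $j\leq n$. Pass to a limit $G'$ of $(G,\psi(x_n))$ along which the colouring by classes, the maps $\psi(x_n+\cdot)$ and the maps $h-h(\psi(x_n))$ converge. By Fact \ref{fact:limit}, the colours are the classes of $G'$. The limiting height map vanishes at infinitely many $L$-tight vertices of $G'$, contradicting Claim \ref{claim:path}.
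\end{proof}

\section{Proof of the `topological' structure theorem}

Throughout this section $d\geq 3$. We shall prove the following two propositions.

\begin{proposition}
\label{prop:A}
Suppose $G_n\in\G_d$, $o_n\in V(G_n)$, $r_n\geq1$ and $|S_{r_n}(o_n)|/r_n^{d-3}\to\infty$. Then there is a covering map from $\LL^d$ to some limit of $(G_n)$ whose group of periods has rank at most $1$.
\end{proposition}

\begin{proposition}
\label{prop:B}
Suppose that none of the graphs $G_n\in\G_d$ is flat. Then the group of periods of any covering map from $\LL^d$ to a limit of $(G_n)$ has rank at least $2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every covering map from $\LL^d$ to a graph in $\G_d$ is normal. So if no constant $C_d$ worked, there would be a sequence satisfying the hypotheses of both propositions. Their conclusions contradict one another.
\end{proof}

\subsubsection*{From large spheres to a flat limit}

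Given $G\in\G_d$ and a base vertex $o$, take $f=\dist(o,\cdot)$ and put $\delta(v)=|D_f(v)|$. Write $u\preceq v$ if there is a descending walk from $v$ to $u$. By (\ref{eq:mono}), this implies $\delta(u)\leq\delta(v)$. Note that $\delta$ vanishes only at $o$.

If $u\in D_f(v)$ and $\delta(u)=\delta(v)$, then equality holds in (\ref{eq:mono}), so the straight continuation of the arc $vu$ also descends. Hence, starting with any descending arc and continuing straight until $\delta$ first drops, we obtain a descending walk. We call it a {\em straight descent}. Every vertex is joined to $o$ by at most $2d$ straight descents, so
$$|S_r(o)|\leq P(r):=(2dr+1)^{2d}.$$

A vertex $v\neq o$ is {\em $L$-deep} if $\delta(u)=\delta(v)$ for all $u\preceq v$ with $\dist(u,v)<L$. Equivalently, the number of descending walks of length $L$ from $v$ takes its largest possible value, $\delta(v)^L$. An {\em $L$-chain} based at $o$ is a sequence of $L$-deep vertices $y_1\preceq\cdots\preceq y_{d-1}$ with $\delta(y_1)<\cdots<\delta(y_{d-1})$.

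\begin{lemma}
\label{lem:chain}
For each $L$ there are constants $C(L)$ and $R_0(L)$ such that, if $|S_r(o)|>C(L)r^{d-3}$ for some $r\geq 1$, then $B_{R_0(L)}(o)$ contains an $L$-chain based at $o$.
\end{lemma}
\begin{proof}
Choose a multiple $M$ of $L$ with $P(M)^2(1-(2d)^{-L})^{M/L}<1$. From each vertex of $S_r(o)$ we descend to $o$ by the following moves. Let $v\neq o$ be the current vertex.
\begin{itemize}
\item If $v$ is not $M$-deep, descend in fewer than $M$ steps to a vertex with smaller $\delta$.
\item If $v$ is $M$-deep, descend $M$ steps to a vertex $u$ at which at least $\delta(v)^M/P(M)$ descending walks from $v$ end. Then, unless $u=o$, make a straight descent. Call this a {\em long} move.
\end{itemize}
Each move lowers $\delta$, so there are at most $2d$ moves. Read backwards from $o$, the route is determined by boundedly many choices together with the lengths of its straight descents. One of these lengths is determined by the rest, as the total length is $r$. So at most $C(L)r^{d-3}$ vertices of $S_r(o)$ have a route with at most $d-2$ long moves.

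Some route therefore has at least $d-1$ long moves. These give vertices
$$u_1\preceq v_1\preceq u_2\preceq\cdots\preceq u_{d-1}\preceq v_{d-1},$$
where $j_i=\delta(v_i)$ is strictly increasing, and at least $j_i^M/P(M)$ ascending walks of length $M$ lead from $u_i$ to $v_i$. It remains to bring this configuration close to $o$.

Put $y_0=o$, and suppose we have found $y_{i-1}\preceq u_i$. Transport the walks from $u_i$ to $v_i$ along a descending path from $u_i$ to $y_{i-1}$. We obtain distinct ascending walks from $y_{i-1}$, all of whose vertices are $\preceq v_i$. At least $j_i^M/P(M)^2$ of them have the same endpoint. Suppose that none of these contains an $L$-deep vertex with $\delta=j_i$. Counting them backwards from the endpoint, in blocks of $L$ steps, shows that there are at most
$$(j_i^L-1)^{M/L}\leq j_i^M\bigl(1-(2d)^{-L}\bigr)^{M/L}$$
of them, contrary to the choice of $M$. So there is an $L$-deep vertex $y_i$ with $\delta(y_i)=j_i$, $y_{i-1}\preceq y_i\preceq v_i$ and $\dist(y_{i-1},y_i)\leq M$. Take $R_0(L)=dM$.
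\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Consider the following property of a graph: for every vertex $o$ and every $L$, the ball $B_{R_0(L)}(o)$ contains an $L$-chain based at $o$. This property passes to limits. Every limit of the rooted graphs $(G_n,o_n)$ has it. Indeed, $r_n\to\infty$, and if $\dist(o_n,o_n')\leq s$ then $S_{r_n}(o_n)$ is covered by the spheres $S_r(o_n')$ with $|r-r_n|\leq s$, so Lemma \ref{lem:chain} applies at $o_n'$ for large $n$.

Among the limits of $(G_n)$ with this property, let $G$ have as many classes as possible. By Fact \ref{fact:limit}, there is an $L_0$ such that all vertices of $G$ are $L_0$-tight. Fix a base vertex, and let $y_1,\ldots,y_{d-1}$ be an $L$-chain with $L>\kappa(L_0)+1$.

\begin{claim}
\label{claim:flat}
The graph $G$ is flat.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:flat}]
A straight descent from $y_i$ has at least $L$ arcs, all in one class $E$. By Lemma \ref{lem:taut}, all arcs of $E$ descend at some vertex of it, and by (\ref{eq:mono}) the same is true at $y_i$. So the descending arcs at $y_i$ are exactly those belonging to some set $\mathcal E_i$ of classes. By (\ref{eq:mono}) and the definition of a chain, $\emptyset\neq\mathcal E_1\subsetneq\cdots\subsetneq\mathcal E_{d-1}$.

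Let $y=y_{d-1}$ and $u\in D_f(y)$. Then $D_f(y)=\tau_{uy}(D_f(u))$, so $D_f(y)$ does not contain $\tau_{uy}(y)$, the vertex opposite $u$. Hence $\mathcal E_{d-1}$ never contains both $E$ and $\overline E$, and $G$ has at least $d-1$ pairs of oriented classes. By (\ref{eq:weights}), at least $d-2$ of these pairs have weight 1, and their preimages in $\tilde G$ are classes of weight 1. Lemma \ref{lem:split} gives $\tilde G\cong\LL^{d-m}\cp H$ with $H\in\G_m$ and $m\leq 2$. The graph $H$ is flat, trivially if $m\leq 1$ and by Theorem \ref{thm:be} if $m=2$.
\end{proof}

Fix a covering map $\pi:\LL^d\to G$, and suppose that its group of periods has rank at least 2. Put $g=f\circ\pi$, and let $A(x)$ be the set of directions $a$ with $g(x-a)=g(x)-1$. By (\ref{eq:mono}), $A(x-a)\subset A(x)$ for $a\in A(x)$. Lift an ascending path through the chain, let $x_i$ be the lift of $y_i$, and put $A_i=A(x_i)$. Then $A_1\subsetneq\cdots\subsetneq A_{d-1}$, and we saw above that $A_{d-1}$ contains no pair $\pm a$. Let $\sigma_i=\sum_{a\in A_i}a$ and $\sigma_0=0$. Since $y_i$ is $L$-deep, on the box
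$$Q_i=\Bigl\{x_i-\sum_{a\in A_i}t_aa:\ t_a\in\Z,\ 0\leq t_a<L/d\Bigr\}$$
we have $A(x)=A_i$ and $g(x)=g(x_i)+(x-x_i)\cdot\sigma_i$.

The vectors $\sigma_i$ span a rational hyperplane, which must contain a non-zero period $\lambda$. Only finitely many hyperplanes can occur, so we may take $|\lambda|$ bounded independently of $L$. Changing its sign if necessary, write
$$\lambda=\lambda'+t(\sigma_i-\sigma_{i-1}),$$
where $t$ is a positive integer and $\lambda'$ lies in the span of $\sigma_0,\ldots,\sigma_{i-1}$.

Now take $L$ large. The box $Q_i$ contains two points differing by $\lambda$, so $\lambda\cdot\sigma_i=0$. Hence $\lambda'\cdot\sigma_{i-1}=-t|\sigma_i-\sigma_{i-1}|$, and in particular $i\geq 2$. Choose $x$ with $x,x+\lambda'\in Q_{i-1}$. Then
$$g\bigl(x-t(\sigma_i-\sigma_{i-1})\bigr)=g(x+\lambda')=g(x)-t|\sigma_i-\sigma_{i-1}|.$$
So $g$ descends along every geodesic from $x$ to $x-t(\sigma_i-\sigma_{i-1})$. This gives $A_i\setminus A_{i-1}\subset A(x)=A_{i-1}$, a contradiction.
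\end{proof}

\subsubsection*{Charts and open corners}

We next describe how an attempt to construct a covering map can fail. A {\em level function} is a function $\beta(x)=\sum_{i}\beta_i(x_i)-t$ on $\Z^d$, where $t\in\Z$ and each $\beta_i(s)$ is $s$, $-s$ or $|s-\xi_i|$ for some $\xi_i\in\Z$. Coordinates of the first two kinds are {\em linear}. The set $\Omega=\{\beta\leq 0\}$ is a {\em horoball} if some coordinate is linear. Otherwise it is a ball, and we require $t\geq 2$.

A point $x$ is {\em interior} if $\beta(x)<0$, and a {\em boundary} point if $\beta(x)=0$. A direction $a$ is {\em inward} at $x$ if $\beta(x+a)=\beta(x)-1$, and {\em outward} otherwise. At most one of $\pm a$ is inward at $x$. A direction which is outward everywhere is called {\em linear}; there is one for each linear coordinate.

\begin{definition}
A {\em chart} of $G\in\G_d$ on $\Omega$ is a homomorphism $p$ from the subgraph of $\LL^d$ induced on $\Omega$ to $G$, which is injective on $N(x)\cap\Omega$ for every $x\in\Omega$.
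\end{definition}

A chart takes unit squares to 4-cycles. It maps a ball of radius 2 contained in $\Omega$ onto a ball of radius 2 in $G$, so it is injective on that ball. Suppose $y$ and $y+a$ are interior. Then all unit squares through this edge lie in $\Omega$, so
\begin{equation}
\label{eq:opp}
p(y+a)\text{ and }p(y-a)\text{ are opposite across }p(y).
\end{equation}
It follows that, for every direction $b$,
\begin{equation}
\label{eq:develop}
p(y+a+b)=\tau_{p(y)p(y+a)}(p(y+b)).
\end{equation}
Consequently, if two charts agree on $B_1(y)$, then they agree on $B_1(y')$ whenever $y$ is joined to $y'$ by a path of points interior to both domains.

Let $x$ be a boundary point at which $-b$ is inward. We define a bijection $\theta_x^b$ from the set of directions to $N(p(x))$ by
$$\theta_x^b(a)=\tau_{p(x-b)p(x)}(p(x-b+a)).$$
This is the value for $p(x+a)$ predicted from $x-b$.

\begin{definition}
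A {\em corner} $(z;a,b,c)$ consists of a point $z$ with $\beta(z)=1$, called its {\em top}, and distinct directions $a,b,c$ such that $-a,-b,-c$ are inward at $z$. It is {\em open} if $p(z-a)$, $p(z-b)$ and $p(z-c)$ have no common neighbour.
\end{definition}

\begin{lemma}
\label{lem:frames}
Let $x$ be a boundary point at which $-b$ is inward.
\begin{itemize}
\item[(i)] $\theta_x^b(b)$ is opposite $p(x-b)$ across $p(x)$.
\item[(ii)] $\theta_x^b(a)=p(x+a)$ for every inward $a\neq -b$, and also for $a=-b$ if $-b$ is inward at $x-b$.
\item[(iii)] If $\theta_x^b(a)=p(x-b)$ and $a\neq -b$, then $a\neq b$, $a$ is outward at $x$, and $-a$ is outward at $x-b$.
\item[(iv)] A corner $(z;a,b,c)$ is open if and only if $\theta_{z-c}^a(c)\neq\theta_{z-c}^b(c)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is the definition of $\tau$. Part (ii) follows from (\ref{eq:opp}) and the fact that unit squares go to 4-cycles. The first two assertions of (iii) follow from (i) and (ii). Its hypothesis says that $p(x-b+a)$ is opposite $p(x)$ across $p(x-b)$, so the third follows from (\ref{eq:opp}).

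For (iv), put $y=z-a-b-c$. Then $\theta_{z-c}^a(c)=\tau_{p(y+b)p(z-c)}(p(z-a))$ is adjacent to $p(z-c)$ and $p(z-a)$. Likewise $\theta_{z-c}^b(c)$ is adjacent to $p(z-c)$ and $p(z-b)$. So if these are equal, the corner is not open. Conversely, let $v$ be a common neighbour of the three vertices. As $p$ is injective on $B_2(y)$, the vertex $p(y+b)$ is not adjacent to $p(z-b)$. So $v$ is the common neighbour of $p(z-c)$ and $p(z-a)$ other than $p(y+b)$, that is, $v=\theta_{z-c}^a(c)$. By symmetry, $v=\theta_{z-c}^b(c)$.
\end{proof}

\begin{lemma}
\label{lem:extend}
A chart with no open corner extends to a chart on $\{\beta\leq 1\}$.
\end{lemma}
\begin{proof}
We use the four parts of Lemma \ref{lem:frames}. Let $-b$ be inward at a boundary point $x$, and write $p(x-b)=\theta_x^b(a)$. Suppose $a\neq -b$. Some direction $-c$ is inward at $x-b$, since this point is not the centre of a ball $\Omega$. By (ii), $c\neq b$, so $-c$ is inward at $x$. By (iii), $(x+a;a,b,c)$ is a corner. It is open, because $\theta_x^c(a)\neq\theta_x^c(-b)=p(x-b)=\theta_x^b(a)$. This contradiction shows that $\theta_x^b$ agrees with $p(x+\cdot)$ on all inward directions.

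If $-a$ and $-b$ are distinct and inward at $x$, then by (iv), $\theta_x^a$ and $\theta_x^b$ also agree on all outward directions other than $a$ and $b$. They cannot differ by interchanging these two, since $\theta_x^a(a)\neq\theta_x^b(b)$ by (i). So $\theta_x:=\theta_x^b$ does not depend on $b$.

For $\beta(z)=1$, put $p(z)=\theta_{z-a}(a)$, where $-a$ is inward at $z$. This does not depend on $a$, since $\theta_{z-a}^b(a)=\theta_{z-b}^a(b)$ by (\ref{eq:tau}). Now $p(x+\cdot)=\theta_x$ at each old boundary point $x$. Two inward neighbours of $z$ have a common neighbour in $\Omega$, so their images are distinct. Hence the extension is a chart.
\end{proof}

\begin{remark}
A chart of a graph which is weakly 3-locally $\LL^d$ has no open corner, so Lemma \ref{lem:extend} recovers Theorem \ref{thm:be}. The idea that closing up 3-cubes is the only obstruction is familiar from rectagraphs \cite[Section 4.3]{bcn} and from involutive solutions of the Yang--Baxter equation \cite{gv}.
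\end{remark}

Now let $p$ be a chart on a horoball. By (\ref{eq:develop}), for each direction $a$ the arcs $p(x)p(x+a)$ all lie in one class $E(a)$, and $E(-a)=\overline{E(a)}$. The arc from $p(x)$ to $\theta_x^b(a)$ also lies in $E(a)$. The next lemma says that open corners propagate.

\begin{lemma}
\label{lem:move}
Let $e$ be a linear direction, and let $z$ be the top of an open corner. Then there is an open corner of the form $(z-e+a;e,a,b)$ with $E(a)=E(e)$.
\end{lemma}
\begin{proof}
Again we use Lemma \ref{lem:frames}. Suppose $(z;a,b,c)$ is open and $e\notin\{a,b,c\}$. Then $\theta_{z-c}^e(c)$ differs from at least one of $\theta_{z-c}^a(c)$ and $\theta_{z-c}^b(c)$. So in all cases there is an open corner $(z;e,b,b')$. Put $x=z-e$. Since $\theta_x^b(e)\neq\theta_x^{b'}(e)$, we may assume that $\theta_x^b(e)\neq\theta_x^e(e)$.

The permutation $\alpha=(\theta_x^b)^{-1}\circ\theta_x^e$ of the directions preserves classes and moves $e$. By (ii) it fixes every inward direction except possibly $-b$, and by (i) we have $\alpha(e)\neq b$. If $\alpha(e)\neq -b$, take $a=\alpha(e)$. Otherwise take $a=\alpha(-b)$; then $a\neq-b$ and $\theta_x^b(a)=p(x-b)$, so (iii) applies. In both cases $a$ is outward at $x$, differs from $e$ and $b$, is moved by $\alpha$, and has $E(a)=E(e)$. By (iv), the corner $(x+a;e,a,b)$ is open.
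\end{proof}

\subsubsection*{An open corner forces two periods}

A {\em period} of a chart $p$ on a horoball is a vector $\lambda$ such that $p(x+\lambda)=p(x)$ whenever $\beta(x)$ is sufficiently negative. The periods form a group. If two horoballs share a linear direction $e$, then the set of points interior to both is connected, since any path can be pushed into it in the direction $-e$. So by (\ref{eq:develop}), two charts on them which agree on $B_1(y)$, for one such point $y$, agree at all such points. This is how we shall find periods.

\begin{fact}
\label{fact:chartlimit}
Let $p_n$ be charts of graphs $G_n\in\G_d$, with level functions $\beta^{(n)}$ and with open corners whose tops are $z_n$. Translate $z_n$ to the origin and pass to a subsequence. Then the level functions converge pointwise, and the charts converge to a chart of a limit of $(G_n)$ which has an open corner. The $i$th coordinate is linear in the limit if it is linear for all $n$, or if $|(z_n)_i-\xi_i^{(n)}|\to\infty$.

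Suppose that the limiting domain is a horoball, and that $\lambda$ is a period of the limiting chart. Then for all large $n$ we have $p_n(x+\lambda)=p_n(x)$ throughout the connected set $\{\beta^{(n)}<-|\lambda|\}$. Indeed, this holds on $B_1(y)$ for some $y$ in that set, and (\ref{eq:develop}) applies.
\end{fact}

\begin{lemma}
\label{lem:key}
If a chart on a horoball has an open corner, then its group of periods has rank at least $2$.
\end{lemma}
\begin{proof}
Suppose not. Among all counterexamples $p:\Omega\to G$, choose one with the largest number $m$ of linear coordinates and, subject to this, with $G$ having as many classes as possible. A horoball is simply connected, as any closed walk in it can be pushed into a box inside it. So $p$ lifts to $\tilde G$. Lifting keeps corners open, creates no new periods, and does not reduce the number of classes. We may therefore assume that $G$ is simply connected, with height map $h:V(G)\to\Z^k$.

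Write $x^\perp=(x_{m+1},\ldots,x_d)$, and for $\xi\in\Z^{d-m}$ let
$$\Omega_{\xi,t}=\{x:\ x_1+\cdots+x_m+|x^\perp-\xi|\leq t\}.$$
After applying an automorphism of $\LL^d$, we may assume that $\Omega$ has this form with $\xi=0$. By (\ref{eq:opp}), a chart on any $\Omega_{\xi,t}$ takes the half-lines parallel to $e_1$ to straight walks. Extend $p$ to a map $q:\Z^d\to V(G)$ by continuing these walks straight. The periods of $q$ are those of $p$.

Let $t(\xi)$ be the largest $t$ for which $q$ is a chart on $\Omega_{\xi,t}$. This exists, because $\Omega_{\xi,t}$ lies inside $\Omega$ for very negative $t$, and contains the top of an open corner of $p$ and its neighbours for large $t$. Since $\Omega_{\xi',t-|\xi-\xi'|}\subset\Omega_{\xi,t}$, the function $t(\xi)$ is 1-Lipschitz. Put $\Omega_\xi=\Omega_{\xi,t(\xi)}$, so that $\Omega_0=\Omega$. Any extension of the chart $q|\Omega_\xi$ to $\Omega_{\xi,t(\xi)+1}$ would agree with $q$, by straightness. So by Lemma \ref{lem:extend}, each chart $q|\Omega_\xi$ has an open corner.

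\begin{claim}
\label{claim:uniform}
There are $K$ and $L$ such that, for every $\xi$ and every top $z$ of an open corner of $q|\Omega_\xi$, we have $|z^\perp-\xi|\leq K$ and the vertex $q(z-2e_1)$ is $L$-tight.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:uniform}]
Otherwise, apply Fact \ref{fact:chartlimit} to a sequence of worse and worse tops. The periods of the limiting chart are periods of $q$, so it is again a counterexample. If no $K$ exists, it has more than $m$ linear coordinates. If no $L$ exists, it has at least $m$, and its target has more classes than $G$ by Fact \ref{fact:limit}. Both contradict the choice of $p$.
\end{proof}

\begin{claim}
\label{claim:two}
We have $m=2$, and the group of periods is generated by a non-zero multiple of $e_1-e_2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:two}]
Fix $i\leq m$. Lemma \ref{lem:move} gives tops $z_0,z_1,\ldots$ of open corners of $p$ with $z_{s+1}=z_s-e_i+a_s$, where $a_s\neq e_i$ is outward at $z_s-e_i$ and $E(a_s)=E(e_i)$. The increment of $h\circ p$ in a direction $a$ depends only on $E(a)$. So $h\circ p$ is constant on the interior points $y_s=z_s-2e_1$. By Claim \ref{claim:uniform} and Lemma \ref{lem:tight}(i), both $p(y_s)$ and $y_s^\perp$ take only finitely many values. Hence there are $s<s'$ such that $y_s^\perp=y_{s'}^\perp$ and the maps $p(y_s+\cdot)$ and $p(y_{s'}+\cdot)$ agree on $B_1(0)$.

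Therefore $\lambda^{(i)}=y_{s'}-y_s$ is a period. It is supported on the first $m$ coordinates, its coordinates sum to zero, and the $i$th is its only negative coordinate. This forces $m\geq 2$. No two of the $\lambda^{(i)}$ are positive multiples of one another, so at most two of them lie on any line through the origin. As the periods have rank at most 1, the claim follows.
\end{proof}

\begin{claim}
\label{claim:rank}
We have $k\geq d-2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:rank}]
For each $\xi\in\Z^{d-2}$, choose the top $z_\xi$ of an open corner of $q|\Omega_\xi$. Put $y_\xi=z_\xi-2e_1$ and $\psi(\xi)=q(y_\xi)$. These vertices are $L$-tight, so it suffices to check the hypotheses of Lemma \ref{lem:tight}(ii).

If $|\xi-\xi'|=1$, then $|y_\xi^\perp-y_{\xi'}^\perp|\leq 2K+1$, and the sums of the first two coordinates of these points differ by at most $K+1$. By Claim \ref{claim:two}, adding a period to $y_{\xi'}$ brings it within bounded distance of $y_\xi$. Boundedly many steps in the direction $-e_1$ then bring it into $\Omega_\xi$. Since $q$ is a homomorphism on $\Omega_\xi$ and on each line parallel to $e_1$, the map $\psi$ is Lipschitz.

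If $q(y_\xi+\cdot)$ and $q(y_{\xi'}+\cdot)$ agree on $B_1(0)$, then $y_{\xi'}-y_\xi$ is a period. So $y_\xi^\perp=y_{\xi'}^\perp$, and $|\xi-\xi'|\leq 2K$. Hence each fibre of $\psi$ has at most $(2d)!\,(4K+1)^{d-2}$ points.
\end{proof}

We finish with a local argument. Let $z$ be the top of an open corner of $p$ with $|z^\perp|$ maximal. When we apply Lemma \ref{lem:move} with $e=e_1$, maximality forces $a=e_2$. So we may assume that the open corner is $(z;e_1,e_2,l)$, and we have $E(e_1)=E(e_2)=:E$. Put $E'=E(l)$ and $y=z-e_1-e_2-l$.

The maps $\theta_{z-l}^{e_1}$ and $\theta_{z-l}^{e_2}$ differ at $l$, so they differ at a second direction $l'$ with $E(l')=E'$. By Lemma \ref{lem:frames}(ii), $l'\notin\{-e_1,-e_2\}$. By Claim \ref{claim:rank}, the right-hand side of (\ref{eq:weights}) is at most 2.

If $E'\notin\{E,\overline E\}$, then $E$ and $E'$ each contribute at least 1 to (\ref{eq:weights}), hence exactly 1. So $E$ is oriented, and both classes have weight 2. If $E'\in\{E,\overline E\}$, then $E\cup\overline E$ accounts for at least six directions, so $E$ is oriented of weight 3. Here $E'=\overline E$ is impossible, as $-e_1,-e_2,l,l'$ would be four directions of that class. This leaves two cases. In both, we write $u\to v$ when $uv\in E$.

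\medskip
{\em Case 1: $E$ is oriented, $E'\notin\{E,\overline E\}$, and $w(E)=w(E')=2$.} Write $u\Rightarrow v$ when $uv\in E'$. Let $v=p(y)$, $u_i=p(y+e_i)$ and $u=p(y+e_1+e_2)$, so that $v\to u_i\to u$ for $i=1,2$. Let $v'=p(y+l)$ and $v''$ be the ends of the two arcs of $E'$ at $v$, and put $u_i'=\tau_{vu_i}(v')$ and $u_i''=\tau_{vu_i}(v'')$. The corner is open, so $\tau_{u_1u}(u_1')\neq\tau_{u_2u}(u_2')$. As $E'$ has weight 2, it follows that
$$\tau_{u_1u}(u_1')=\tau_{u_2u}(u_2'')\qquad\text{and}\qquad\tau_{u_1u}(u_1'')=\tau_{u_2u}(u_2').$$
Call the first of these vertices $x$. Then $u_1'\to x$ and $u_2''\to x$. Also $u_1'\neq u_2''$, since otherwise $u_1$ and $u_2$ would have a third common neighbour. The vertex $s=\tau_{xu_1'}(u_2'')$ satisfies $s\to u_1'$ and $s\to u_2''$. It differs from $v'$, whose two arcs in $E$ end at $u_1'$ and $u_2'$.

Define $v_0\neq v$ and $u_0\neq u_1$ by $v_0\to u_1$ and $v_0\to u_0$. Transport along $u_1u_1'$ takes $v$ to $v'$, and hence takes $v_0$ to $s$. So $v_0\Rightarrow s$. Transport along $v_0s$ takes $u_1$ to $u_1'$, and hence takes $u_0$ to $u_2''$. So $u_0\Rightarrow u_2''$. Interchanging single and double primes gives $u_0\Rightarrow u_2'$.

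We have $u_0\neq u_2$, since otherwise $v_0$ would be a third common neighbour of $u_1$ and $u_2$. Thus $u_2u_2'u_0u_2''$ is a 4-cycle. Its sides $u_2u_2'\in E'$ and $u_2''u_0\in\overline{E'}$ are parallel, so $E'$ is unoriented. But $E'$ has weight 2, so $u_2'$ and $u_2''$ are then opposite across $u_2$, although $u_0$ is adjacent to both. This is a contradiction.

\medskip
{\em Case 2: the directions of class $E$ are exactly $e_1,e_2,l$.} Put $x=z-e_1$. By the maximality of $|z^\perp|$, the corner $(x+l;e_1,e_2,l)$ is not open, so $\theta_x^{e_1}(l)=\theta_x^{e_2}(l)$. By Lemma \ref{lem:frames}(i), the three arcs of $E$ at $p(x)$ end at the distinct vertices $\theta_x^{e_1}(e_1)$, $\theta_x^{e_2}(e_2)$ and $\theta_x^l(l)$. It follows that $\theta_x^{e_2}(l)=\theta_x^l(l)$. The corner with top $z$ is open, so $\theta_x^{e_2}(e_1)\neq\theta_x^l(e_1)$. Therefore
$$v:=\theta_x^{e_2}(e_1)=\theta_x^l(e_2).$$
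Since $x-l+e_2=y+2e_2$, this gives $p(y+2e_2)\to v$, as well as $p(z-e_1)\to v$.

By (\ref{eq:tau}), we also have $v=\theta_{z-e_2}^{e_1}(e_2)$. So the same argument with $e_1$ and $e_2$ interchanged gives $p(y+2e_1)\to v$ and $p(z-e_2)\to v$. These four vertices are distinct, because $p$ is injective on $B_2(y)$. This contradicts $w(\overline E)=3$, and completes the proof of Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $\pi:\LL^d\to G$ be a covering map, where $(G_n,v_n)$ converges to $(G,\pi(0))$. Then $\pi$ induces charts of the $G_n$ on balls about the origin whose radii tend to infinity. Extend each to larger concentric balls for as long as possible. This process stops, as $G_n$ is not flat, and by Lemma \ref{lem:extend} the final chart $p_n$ has an open corner. The tops of these corners tend to infinity, so Fact \ref{fact:chartlimit} gives a chart on a horoball with an open corner. By Lemma \ref{lem:key}, it has two independent periods. If $\lambda$ is one of them and $x\in\Z^d$ is fixed, then Fact \ref{fact:chartlimit} shows that $p_n(x+\lambda)=p_n(x)$ for arbitrarily large $n$. Hence $\lambda$ is a period of $\pi$.
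\end{proof}

\subsubsection*{The exponent is best possible}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $Q=\{1,2,4\}\subset\Z_7$. The translates of $Q$ and of $-Q$ are the lines of two Fano planes,
$$\F^+=\{124,235,346,450,561,602,013\},\qquad \F^-=\{356,460,501,612,023,134,245\},$$
which have no line in common. The involution $\rho=(0\,3)(5\,6)$ preserves $\F^+$. Let $I$ be $\Z$, or $\Z_n$ with $n\geq 7$, and choose any sequence $\phi=(\phi_t)_{t\in I}$ with each $\phi_t\in\{\mathrm{Id},\rho\}$. Define a graph $T(\phi)$ on $I\times\Z_7$ by joining $(t,x)$ to $(t+1,y)$ whenever $y-\phi_t(x)\in Q$. We call $\{t\}\times\Z_7$ {\em layer $t$}. The graph is connected and 6-regular, and it has no cycle of length 3 or 5.

The neighbourhoods in layer $t$ of the vertices of layer $t-1$ are the lines of $\F^+$. Those of the vertices of layer $t+1$ are the lines of $\phi_t(\F^-)$. These two planes have no line in common, because $\phi_t$ preserves $\F^+$. Two vertices in one layer have exactly two common neighbours, one in each adjacent layer. Now let $x$ be a point on a line $\ell$ of either plane. The other two points of $\ell$ lie on different lines through $x$ of the other plane. So the three such lines meet $\ell$ in 2, 2 and 1 points. Thus each neighbour of $(t,x)$ in layer $t\pm1$ is paired with exactly one in layer $t\mp1$, as Fact \ref{fact:local} requires. Hence $T(\phi)$ is 2-locally $\LL^3$.

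Take a vertex $v$ in layer $t-1$. Its three neighbours in layer $t$ form a line $\phi_t(j+Q)$, and each $j\in\Z_7$ occurs for some $v$. The second common neighbours of the three pairs among them form the set $j+\{3,5,6\}$ in layer $t+1$. In a flat graph, these three vertices would have a common neighbour, namely the image of the eighth vertex of a cube. They have none in layer $t$. They have one in layer $t+2$ if and only if $\phi_{t+1}(j+\{3,5,6\})\in\F^-$. This holds for every $j$ if $\phi_{t+1}=\mathrm{Id}$. It fails for $j=0$ if $\phi_{t+1}=\rho$, since $\{0,5,6\}\notin\F^-$. So $T(\phi)$ is not flat if some $\phi_t=\rho$. Moreover, $\phi$ can be read off from the graph and its numbered layers.

The layers are the only sets of seven vertices in which every two have two common neighbours. Indeed, outside its own layer, a vertex of layer $t$ has this relation only with three vertices in each of the layers $t\pm2$. So any other such set meets exactly two layers, in at most three vertices each. An isomorphism therefore preserves the layers, up to a shift and a reflection of $I$. Each isomorphism class thus arises from at most $2n$ sequences if $I=\Z_n$, and from at most countably many if $I=\Z$. This proves the assertions for $d=3$.

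For general $d$, take $T(\phi)\cp\LL^{d-3}$, with $I=\Z$ and some $\phi_t=\rho$. This graph is 2-locally $\LL^d$ by Fact \ref{fact:local}. The same three vertices still have no common neighbour, so it is not flat. Each sphere of radius $r$ projects onto a ball of radius $r$ in $\LL^{d-3}$, so it has at least $\binom{r+d-3}{d-3}$ vertices.
\end{proof}

\begin{remark}
Taking $I=\Z_n$ and multiplying by $d-3$ cycles of length $n$ gives finite examples with $7n^{d-2}$ vertices and diameter $O(n)$. So the exponent in Corollary \ref{cor:one}(ii) is also best possible.
\end{remark}

\section{Proofs of the `algebraic' structure theorems}

\begin{proof}[Proof of Corollary \ref{cor:one}]
If $\LL^d$ is not a normal cover of $G$, then summing the bound of Theorem \ref{thm:main} gives $|B_r(v)|\leq 1+C_dr^{d-2}$ for all $v$ and $r$. For (i), choose $R$ so that a ball of radius $R$ in $\LL^d$ is larger than this. For (ii), taking $r=\diam(G)$ shows that there is a normal covering map from $\LL^d$ to $G$. Its group $\Gamma$ of covering transformations acts freely on $\LL^d$, with quotient $G$. It is a discrete group of isometries of $\mathbb R^d$ with finitely many orbits on $\Z^d$, so it is crystallographic.
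\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:split}, $\tilde G\cong\LL^{d-m}\cp H$, where $H\in\G_m$ is simply connected and has no class of weight 1. Since $G$ is not flat, neither is $H$, so $m\geq 3$. Let $h:V(H)\to\Z^k$ be the height map of $H$. The $2k$ oriented classes each have weight at least 2, so $k\leq m/2$.

The group $\Aut(\tilde G)$ has finitely many orbits on vertices, so there is an $L$ for which every vertex of $\tilde G$ is $L$-tight. By Lemma \ref{lem:tight}(i), the height map of $\tilde G$ has finite fibres. Automorphisms permute the classes, and hence the fibres, so the fibres have diameter at most some constant $K$. They are copies of the fibres of $h$. From any vertex of $H$, we can change $h$ by any of $\pm e_1,\ldots,\pm e_k$ in a single step. Therefore $h$ is surjective, and
$$|h(u)-h(v)|\leq\dist(u,v)\leq|h(u)-h(v)|+K$$
for all $u,v\in V(H)$.
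\end{proof}

\section{Conclusion and related problems}

Theorems \ref{thm:main} and \ref{thm:examples} determine, up to a constant factor, how large a sphere can be in a graph which is weakly 2-locally $\LL^d$ without being covered by $\LL^d$. Our proof uses compactness, and gives no explicit value for $C_d$ or $R(d)$. We do not know whether $R(d)$ can be bounded independently of $d$, or even whether one lattice ball of radius 3 is enough.

The additive constant in Theorem \ref{thm:finite} depends on the graph. We have not been able to prove a version which is uniform in $G$, but we expect the following.

\begin{conjecture}
Every connected graph which is weakly $2$-locally $\LL^d$ has a normal cover $\LL^{d-m}\cp H$, where $H$ is weakly $2$-locally $\LL^m$ and every ball of radius $r\geq1$ in $H$ has $O_d(r^{\lfloor m/2\rfloor})$ vertices.
\end{conjecture}

Theorem \ref{thm:main} proves this for $d=3$ and $d=4$, where $d-2=\lfloor d/2\rfloor$.

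\end{document}
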